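# On Morphing Right-Triangle Contact Representations of Plane Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every plane graph is the contact graph of triangles that are lower-right halves of axis-parallel rectangles. Morphs between such representations have so far been understood only for triangulations, where $O(n^2)$ linear steps suffice whenever a piecewise linear morph exists. We characterize the pairs of representations that admit a morph for every plane graph, and we show that $O(n^2)$ linear steps always suffice. We also prove that $\Omega(n^2)$ steps may be necessary, already for 4-connected triangulations.

## 1 Introduction

A *morph* continuously deforms one geometric representation of a graph into another, through representations of the same kind. It is *linear* if all defining points move along straight lines at constant speed. The *length* of a piecewise linear morph is the number of linear morphs it consists of.

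For planar straight-line drawings the picture is complete. Cairns [6] proved that morphs exist for triangulations, and Thomassen [12] extended this to all plane graphs. Alamdari et al. [1] showed that the worst-case length is $\Theta(n)$.

Much less is known for contact representations, in which vertices are interior-disjoint shapes that touch exactly when they are adjacent. A basic case is that of *RT-representations*, whose shapes are lower-right halves of axis-parallel rectangles. They exist for all plane graphs [10]. Angelini, Chaplick, Cornelsen, Da Lozzo, and Roselli [3] decide in polynomial time whether two RT-representations of a *triangulation* admit a piecewise linear morph. If so, they construct one of length $O(n^2)$. They left open whether their results extend to general plane graphs, and asked for lower bounds on the length. Related morphs are known for Schnyder drawings [5] and rectangular duals [7].

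For drawings, one passes from triangulations to general graphs by triangulating both inputs compatibly [4]. This does not directly apply here. The added triangles must fit exactly into both representations, and they may create separating triangles that rule out a morph.

*Our contribution.* We answer both questions. Call a 3-cycle of a plane graph *filled* if its interior contains a vertex. A *twist* records how far each contact has to travel around its two triangles. It is *admissible* if it never forces the three triangles of a filled 3-cycle through a common point (see Definition 1).

**Theorem 1.** *Two RT-representations of an $n$-vertex plane graph admit a morph if and only if they have an admissible twist. In this case, they admit a piecewise linear morph of length $O(n^2)$.*

**Theorem 2.** *For every sufficiently large $n$, some 4-connected plane triangulation with $n$ vertices has two RT-representations that admit a morph, but no piecewise linear morph shorter than $n^2/48-O(n)$.*

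Theorem 1 makes no connectivity assumption and allows degenerate contacts. Its proof is constructive, but gives no bound on the size of the coordinates.

*Paper structure.* Section 2 gives the definitions and Section 3 outlines the proof of Theorem 1, which occupies Sections 4–6. Theorem 2 is proved in Section 7. Sections 8 and 9 contain implications and open problems.

## 2 Preliminaries

**Representations.** The triangle $\Delta(v)$ of a vertex $v$ has a left corner $L(v)$, a right-angled corner $R(v)$, and a top corner $T(v)$. Its horizontal, vertical, and slanted sides are its *bottom*, *wall*, and *diagonal*.

No two sides have opposite outer normals. Hence two interior-disjoint triangles share at most one point, their *contact*. A contact is a corner $T$ on a bottom, a corner $L$ on a wall, or a corner $R$ on a diagonal. It is *degenerate* if it is a corner of both triangles. A corner that is not a contact is *free*.

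Three triangles can meet only in corners $R$, $T$, and $L$. As in [3], such a *triple point* represents an inner face collapsed to a point. An RT-representation of a plane graph must induce its embedding.

The reflection $(x,y)\mapsto(-y,-x)$ preserves our class of triangles. It exchanges bottoms with walls and $L$ with $T$. Thus each statement below has a *mirrored* version.

**Labels.** Number the bottom, $R$, the wall, $T$, the diagonal, and $L$ by $0,\dots,5$. Suppose that the matching corner of $\Delta(v)$ lies on side $k$ of $\Delta(u)$, at a fraction $f$ of its length measured counterclockwise. The *labels* of this contact, in $\mathbb R/6\mathbb Z$, are
$$\rho(u,v)=k-\tfrac12+f,\qquad \rho(v,u)=\rho(u,v)+3 .$$
A degenerate contact has two such descriptions, and they agree. Namely, $\rho(u,v)$ is $\frac12$ if $R(u)=T(v)$, is $\frac32$ if $R(u)=L(v)$, and is $\frac52$ if $T(u)=L(v)$. The following is immediate.

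**Property 1.** *Labels vary continuously during a morph. The contact of $uv$ is corner $k$ of $\Delta(u)$ if and only if $\rho(u,v)$ is within $\frac12$ of $k$. The labels $\rho(u,\cdot)$ are distinct, and their cyclic order is the counterclockwise order of the edges at $u$.*

For a non-degenerate contact, the nearest integer $[\rho(u,v)]$ is the number of the side or corner of $\Delta(u)$ that holds it. Let $e'=uw$ follow $e=uv$ counterclockwise at $u$. Their *angle* $\alpha(e,e')\in(0,6]$ is the increase from $\rho(u,v)$ to $\rho(u,w)$. The angles at a non-isolated vertex sum to 6.

**Definition 1.** Let $\Gamma_0,\Gamma_1$ be RT-representations of a plane graph, with labels $\rho_i$ and angles $\alpha_i$. A *twist* is a real function $\delta$ on the edges such that

- (T.1) $\delta(uv)\equiv\rho_1(u,v)-\rho_0(u,v)\pmod 6$ for every edge $uv$, and
- (T.2) $\delta(e')-\delta(e)=\alpha_1(e,e')-\alpha_0(e,e')$ for every angle.

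It is *admissible* if, for every edge $(u,v)$ of a filled 3-cycle directed counterclockwise, the closed interval between $\rho_0(u,v)$ and $\rho_0(u,v)+\delta(uv)$ avoids $\frac12+2\mathbb Z$.

If all contacts are non-degenerate, the *rounded twist* is $\bar\delta(uv)=[\rho_0(u,v)+\delta(uv)]-[\rho_0(u,v)]$.

## 3 Outline of the Proof of Theorem 1

Necessity will follow from the continuity of the labels. For sufficiency, we morph both inputs to a common representation in two phases. In the first phase, contacts move around corners until the rounded twist vanishes. This takes $O(n^2)$ linear morphs. In the second phase, we add the same dummy triangles to both representations until no free corner is left. The representations are then determined by $O(n)$ ratios, which we equalize. This takes $O(n)$ linear morphs.

Several ingredients adapt known ideas. Placing triangles from bottom to top goes back to [10]. Keeping contacts at fixed ratios and reversing a face through a triple point are from [3]. Twists play the role of the potentials in lattices of orientations [9], and the second phase resembles the rectangular refinement of orthogonal drawings [11]. Making a nested part skinny, so that it can move inside the surrounding region, was used in [2].

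## 4 Geometric tools

Fix a *frame* $F$, the upper-left half of a large axis-parallel rectangle. We treat its vertical, horizontal, and slanted sides as a wall, a bottom, and a diagonal, and its corners as contacts. A *configuration* is a finite set of interior-disjoint triangles in $F$. A point is *uncovered* if it lies on no triangle and not on $\partial F$.

Through each corner of a triangle, draw the maximal horizontal segment in $F$ that avoids the interiors of all triangles. These segments are the *bars*. The top side and the lowest point of $F$ count as two fixed bars. Every other bar $b$ starts on a wall and ends on a diagonal, its *host*. The *ratio* $\lambda(b)\in(0,1)$ is the relative height of $b$ on its host.

The bars cut the uncovered part of $F$ into *gaps*. A gap is a trapezoid with a wall on its left and a diagonal on its right, and its lower side may be a point. Gaps and triangles are the *cells*. Corners and ends of bars are the *nodes*. A node on a bar is *old* if it is an end of the bar or a top corner, and *new* otherwise. Consecutive old nodes on a bar bound the upper side of a gap.

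**Lemma 1.** *Move the nodes so that $F$ is fixed, bars stay horizontal, walls stay vertical, diagonals stay straight with positive slope, and the nodes keep their order along each of these. The result is a configuration with the same contacts.*

*One may also first contract a piece of a bar or a triangular gap to a node, or expand a node in the reverse way. If all resulting cells get positive area, then the result is a configuration whose contacts change only at that node.*

*Proof.* In each case the cells form a subdivision of a disk, and each cell is drawn as a positively oriented convex polygon. This defines a map onto $F$ that is an orientation-preserving homeomorphism on each cell and a homeomorphism on the boundary. Such a map is open and has degree one, so it is a homeomorphism. ∎

**Lemma 2 (horizontal morphs).** *Keep all $y$-coordinates and process the bars from bottom to top. On each bar, the old nodes are already determined. Place the new nodes arbitrarily, preserving the order of all nodes. The result is a configuration with the same contacts, and one linear morph leads to it.*

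*One may also place one left or right corner on an adjacent old node, or move it off an old node to lengthen its bottom, provided no bottom shrinks to a point. Then the contacts change only at that node, at the last or first instant of the morph.*

*Proof.* The old nodes of a bar lie on the frame or on triangles with lower bottoms, so they are determined. They are in the correct order, since the upper side of a gap is longer than its lower side. For fixed $y$-coordinates, the conditions of Lemma 1 are linear equations and inequalities in the $x$-coordinates. Hence they hold throughout the linear interpolation. ∎

Call a gap *collapsible* if it is a triangle with the following corners, for some $u$ and $v$: the point $R(u)$, lying inside the diagonal of $v$; the point $T(v)$; and a point inside the wall of $u$. We also require that its upper side contains no further node.

**Lemma 3 (sliding).** *Each of the following can be done by one linear morph that changes no other contact.*

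- *(a) Replace the ratios of the bars hosted by one diagonal with any other ratios in the same order, keeping all other ratios.*
- *(b) Shrink a collapsible gap to a point.*
- *(c) Expand a node $R(u)=T(v)$ into a collapsible gap. A left corner at this node goes to the wall of $u$.*

*Proof.* Keep each new node at its relative position between the enclosing old nodes. Then the ratios determine all coordinates, as follows. If $b^-$ and $b^+$ are the bars through the ends of the host of $b$, then
$$y(b)=(1-\lambda(b))\,y(b^-)+\lambda(b)\,y(b^+).$$
The bars $b^\pm$ are fixed or reach further right than $b$, so this recursion is well founded. The $x$-coordinates are computed from bottom to top as in Lemma 2, with the right end of $b$ at ratio $\lambda(b)$ on its host.

Every wall is covered by the left sides of gaps. The height of each such gap is a positive fraction of the height of a diagonal that reaches further right. By induction from right to left, all gaps and triangles have positive height, so the order along walls is preserved. The order along bars is preserved as in Lemma 2. Thus Lemma 1 applies.

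(a) Interpolate linearly the ratios on the chosen diagonal $s$. The ends of $s$ stay fixed: their $y$-coordinates depend only on bars reaching further right, and their $x$-coordinates only on lower bars. Hence the right ends of the bars hosted by $s$ move linearly. Every other coordinate is a fixed convex combination of coordinates computed earlier, so the morph is linear.

(b) Proceed as in (a), raising the ratio of the bar through $R(u)$ to 1. Only the given gap loses its height, because the wall of $u$ bounds a further gap above it. Hence the second part of Lemma 1 applies.

(c) Cut the bar at the node. Regard its left part as a bar of ratio 1 hosted by the diagonal of $v$, and its right part as a bar starting on the wall of $u$. Process the left part first, and decrease its ratio slightly. All strict orders persist, and a triangular gap opens. The morph is linear as in (a). ∎

**Lemma 4 (clearing).** *Consider a non-degenerate configuration. Let $s$ be a segment of a wall or diagonal whose upper end is a contact with a bottom $s'$, and which contains no other contact. Let $\sigma$ be a horizontal segment that starts at the lower end of $s$ and is otherwise uncovered. Let $\ell$ be the vertical line through the other end of $\sigma$.*

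*Then there is a horizontal morph after which $s'$ crosses $\ell$ and the quadrilateral bounded by $\sigma,s,s',\ell$ is uncovered, apart from $s$ and $s'$. It does not move any triangle whose bottom is at or below $\sigma$.*

*Proof.* Let $t_1,\dots,t_k$ be the gaps along $s$ from bottom to top, and let $b_i$ be the bar containing the upper side of $t_i$. The *far side* of $t_i$ is the side opposite to $s$. It is vertical, or it leans away from $s$ as it rises. From the level of $\sigma$ upwards, the far side of $t_1$ lies beyond $\ell$, as seen from $s$.

Apply Lemma 2, changing nothing at or below the level of $\sigma$. Suppose that the far side of $t_i$ ends beyond $\ell$. Its upper end is the old node of $b_i$ next to $s$. Place all new nodes between this node and $s$ beyond $\ell$.

For $i<k$, the far side of $t_{i+1}$ then starts beyond $\ell$, since no bottom on $b_i$ touches $s$. For $i=k$, the bottom $s'$ extends beyond $\ell$ before it meets another node. ∎

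## 5 First phase: removing the twist

In this section all triangles lie in the interior of $F$.

**Lemma 5.** *Let two or three corners coincide at a point. One linear morph makes the contacts at this point non-degenerate, and changes the type of no other contact. We can choose whether their labels all increase or all decrease.*

*Proof.* Suppose that two corners coincide. The two possible results are among $T$ on a bottom, $L$ on a wall, and $R$ on a diagonal. The first is obtained by lengthening that bottom with Lemma 2, and the second is its mirror image. The third is obtained by Lemma 3(c) or its mirrored version.

At a triple point $R(u)=T(v)=L(w)$, the labels of $(u,v),(v,w),(w,u)$ are $\frac12,\frac52,\frac92$. After Lemma 3(c) they round to $1,3,5$. After its mirrored version they round to $0,2,4$. ∎

In a non-degenerate representation of a connected graph, traverse the boundary of a face with the triangles on the left. This *walk* runs east on bottoms, north on walls, and south-west on diagonals. At a free corner it turns left, and the side number increases by 2; we call this vertex *reflex*. At a contact it turns right, and the side number decreases by 2; we call this vertex *convex*. The walk makes one full turn, clockwise for an inner face and counterclockwise for the outer face. Therefore
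$$\#\text{convex}-\#\text{reflex}=\begin{cases}3&\text{for an inner face,}\\-3&\text{for the outer face.}\end{cases}\tag{1}$$

**Lemma 6.** *In an RT-representation of a connected plane graph with an edge, the angles of a face of length $k$ sum to $3k-6$ if it is inner, and to $3k+6$ if it is outer. Any two RT-representations of a plane graph have a twist, which is unique up to adding a multiple of 6 on each component.*

*Proof.* The angle sum minus $3k$ is a multiple of 6 and is continuous under morphs. By Lemma 5, we may thus assume that there is no degenerate contact. Follow the labels along the walk as real numbers, adding the angle at each triangle and subtracting 3 at each contact. At each contact this number is within $\frac32$ of the accumulated side number. Hence both have the same net change, which is $\mp6$ by (1).

For the second claim, consider the medial graph of a component. Its vertices are the edges of the component, and its edges are the angles. Its faces correspond to the vertices and faces of the component, and $\alpha_1-\alpha_0$ sums to zero around each of them. So (T.2) has a solution, unique up to a constant. If (T.1) holds for one edge, then (T.2) propagates it to all edges. ∎

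**Lemma 7.** *If $uvw$ is a filled 3-cycle directed counterclockwise, then $\rho(u,v)\notin\frac12+2\mathbb Z$.*

*Proof.* Suppose that $\rho(u,v)=\frac12$; the other cases only shift all labels by 2 or 4. Consider these three triangles alone, and let $\alpha,\beta,\gamma$ be the inner angles at $u,v,w$. By Lemma 6, $\alpha+\beta+\gamma=3$.

Since the cycle is filled, the triangles have no common point. Property 1 then gives $\alpha>1$ and $\beta>1$. Hence $\rho(w,u)=\frac72+\alpha$ and $\rho(w,v)=\frac{13}2-\beta=\rho(w,u)+\gamma$ both lie in $(\frac92,\frac{11}2)$. So both contacts of $w$ are at $L(w)$, a contradiction. ∎

During any morph, the total change of the labels is a twist. By Lemma 7 it is admissible, which proves the necessity in Theorem 1. For the same reason, an admissible twist stays admissible if we morph $\Gamma_0$ or $\Gamma_1$ and update the twist by the change of the labels.

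For the converse, let $\delta$ be admissible. By Lemma 5, after $O(n)$ linear morphs both representations are non-degenerate. Call an edge *negative* if $\bar\delta<0$.

**Lemma 8.** *If some edge is negative, then $O(1)$ linear morphs of $\Gamma_0$ decrease by one the rounded labels of one or three negative edges. No other rounded label changes.*

*Proof.* Let $e$ be a negative edge whose contact lies inside side $s$ of $\Delta(v)$, and let $k$ be the number of $s$. Let $c$ be the end of $s$ that follows in clockwise direction.

We claim that every edge $e'$ whose contact lies on $s$ between $e$ and $c$, or at $c$, is negative. Represent the labels of $e'$ and $e$ at $v$ by reals $r'<r$, with $[r]=k$ and $[r']\ge k-1$. By (T.2) we have $r'+\delta(e')<r+\delta(e)$, and the right-hand side rounds to at most $k-1$. The two sides cannot both round to $k-1$, since no corner of $\Gamma_1$ holds two contacts. Hence the left-hand side rounds to at most $k-2$, as claimed.

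If $c$ is not free, then its contact is negative and lies inside a side of another triangle. We repeat the argument with that side. This process either finds a free corner or becomes periodic.

*Case 1: the corner $c$ is free.* Let $uv$ be the contact on $s$ closest to $c$; it is negative. We make $c$ coincide with this contact. If $s$ is a bottom or a wall, Lemma 2 or its mirrored version does so directly.

If $s$ is a diagonal, then $c=T(v)$ and the contact is $R(u)$. Apply the mirrored Lemma 4 to the segment from $T(v)$ to $R(u)$, with a short vertical segment $\sigma$ above $T(v)$. Afterwards the gap above $R(u)$ is collapsible, and we shrink it by Lemma 3(b).

In all cases, Lemma 5 then decreases the label further, past the half-integer.

*Case 2: the process is periodic.* Take the sides of one period. On each, take the segment from the arriving contact to the clockwise end. These segments form a closed polygon. It is simple, because each side is used once and the only corners on it are the ends of the segments. Traversed backwards, it has only convex vertices, so the count leading to (1) shows that it has exactly three.

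Thus there is a 3-cycle $uvw$ with $R(u)$ on the diagonal of $v$, with $T(v)$ on the bottom of $w$, and with $L(w)$ on the wall of $u$. This direction is counterclockwise, and the three labels round to $1,3,5$. The edges are negative and $\delta$ is admissible, so the cycle is not filled. Hence the polygon is a collapsible gap. We shrink it to a triple point by Lemma 3(b), and decrease the three labels by Lemma 5. ∎

Apply Lemma 8 until no edge is negative. Then exchange the roles of $\Gamma_0$ and $\Gamma_1$ and do the same. At the end, $\bar\delta=0$.

To count the steps, note that $|\delta|<2$ on the edges of filled 3-cycles. On a component without such a cycle, we may add a multiple of 6 so that $|\delta|\le3$ on one edge. By (T.2), the twists of consecutive edges differ by less than 6. Hence initially $|\bar\delta|=O(n)$ everywhere, and this phase takes $O(n^2)$ linear morphs.

## 6 Second phase: morphing alike configurations

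Two non-degenerate configurations are *alike* if they represent the same plane graph, each contact joins the same corner and the same side in both, and the contacts have the same order along each side. Since $\bar\delta=0$, the two results of the first phase are alike. We perform each operation below on both of them, so that they stay alike.

We consider the walks of each connected component separately. A *pocket* consists of three consecutive vertices of a walk that are reflex, convex, and convex, in this order. Let $c$ be its reflex vertex, and let $s_1,s_2,s_3$ be the three segments of the walk after $c$.

**Lemma 9 (closing a pocket).** *With $O(1)$ linear morphs, we can make $c$ touch the interior of $s_3$, so that $s_1,s_2,s_3$ enclose an empty triangular face. No other contact changes.*

*Proof.* We make the vertical segment from $c$ end on $s_3$ and cut off an uncovered region. The mirrored Lemma 2 then moves $c$ to the end of this segment. Up to mirroring, there are three cases for the types of $s_1,s_2,s_3$.

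*(wall, diagonal, bottom).* Here $c$ is a top corner. By the mirrored Lemma 2, lower $c$ until it is very close to the contact $s_1\cap s_2$, moving nothing to the right of $s_1$. The small region between $s_1$ and $s_2$ below $c$ is then uncovered. So is a horizontal segment $\sigma$ that runs slightly above $c$, from $s_2$ to just beyond $c$. Apply Lemma 4 to $\sigma$ and the part of $s_2$ above it.

*(diagonal, wall, bottom).* Again $c$ is a top corner. Apply the mirrored Lemma 4 to $s_1$, with a short vertical segment above $c$. The region between $s_1$ and $s_2$ is now uncovered up to a level above $c$. Choose $\sigma$ and apply Lemma 4 as in the first case.

*(bottom, wall, diagonal).* Here $c$ is a right corner. A thin strip along $s_2$, between $s_1$ and $s_3$, is uncovered. By Lemma 2, move $c$ left into this strip, moving no lower triangle. The vertical segment going down from $c$ then ends on $s_3$. ∎

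**Adding dummy triangles.** To *cap* a free corner means to add a tiny dummy triangle whose matching side contains this corner in its interior. First cap all free corners of the original triangles. From now on every free corner belongs to a dummy, so closing a pocket never creates a contact between original triangles.

Close pockets as long as there are any. Suppose that none is left, but the outer walk of a component has a *valley*, that is, a convex vertex leading from a diagonal to a wall. Both neighbors of the valley on the walk are free top corners. Cap the second one, close the resulting pocket, and resume closing pockets.

Each treatment of a valley decreases the number of free top corners, and increases the number of free corners by one. Each other closing removes a free corner. Hence the process stops after $O(n)$ operations.

By (1), an inner walk with a reflex vertex has a pocket. So all inner walks are now triangles.

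An outer walk has no valley and no two consecutive convex vertices. It therefore switches from ascending to descending only at a free top corner. It switches back only along a bottom with two free corners and no contact. By (1), each switch occurs exactly once. Thus each component, together with its inner faces, meets every horizontal line in a connected set. It has exactly one bottom without contacts, its *base*, which is its lowest side.

**Making the components skinny.** Each component $K$ lies in a triangular region $f$, which is either $F$ or an inner face of another component. This region is the same in both configurations, because closings cut off only empty faces.

Apply Lemma 2 as follows. When the base of $K$ is processed, choose a short closed interval $I_K$ between the two enclosing old nodes, and place the base in its interior. These two nodes do not belong to one and the same component inside $f$, by the connectedness just shown. So we can choose $I_K$ disjoint from the intervals already chosen for other components in $f$.

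Every other bottom of $K$ contains a contact, which is an old node of $K$. Place its free corners so close to the nearest such contact that their $x$-coordinates are interior to $I_K$.

The components in $f$ now lie in disjoint vertical strips. Since $f$ widens upwards, the strip of $K$ stays in $f$ from the base of $K$ to the top side of $f$. One linear morph, given by an affine change of $y$, therefore moves $K$ and everything nested in it into a thin horizontal band just below the top of $f$. We choose disjoint bands for the components in $f$, in the same order in both configurations.

Finally, by Lemma 2, extend each base to the left until it touches the wall of its region $f$. The two configurations are alike, and they are now connected to the frame.

**Performing the final morph.** All walks are now inner walks, so we can close pockets until no free corner remains. Then the non-fixed bars are exactly the bottoms of the triangles, and there are no new nodes. Both configurations have the same hosts and the same order of bars on each host.

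By the recursion in the proof of Lemma 3, they are determined by their ratios. Applying Lemma 3(a) once to each diagonal turns the first configuration into the second.

This phase uses $O(n)$ dummy triangles and $O(n)$ linear morphs. Deleting the dummies and the frame leaves a morph of the original graph. This completes the proof of Theorem 1. ∎

## 7 Lower bound

The lower bound rests on the fact that one linear morph cannot hand a corner over from one neighbor to another.

**Lemma 10.** *Suppose that, at some instant of a linear morph, $T(p)$ lies in the interior of the bottom of $w$. Then $T(p)\in\Delta(w)$ throughout this morph, and $T(p)$ never lies in the interior of another bottom.*

*Proof.* By Property 1, the hypothesis holds during a time interval of positive length. The heights of $T(p)$ and of the bottom of $w$ are linear in time, so they agree throughout. The horizontal line at this height separates the two triangles and meets $\Delta(p)$ only in $T(p)$. Since the triangles touch, $T(p)\in\Delta(w)$ at all times. If $T(p)$ were also interior to another bottom, that triangle would overlap $\Delta(w)$. ∎

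A *3-orientation* of a plane triangulation directs the inner edges so that inner vertices have out-degree 3 and outer vertices have out-degree 0. We use the following known fact [10; 3, Section 3]. Every 3-orientation is realized by a non-degenerate RT-representation, in which each inner edge points from the triangle providing the corner to the triangle providing the side. Any outer vertex can be chosen as the one whose bottom faces the interior. After an axis-parallel affine map of the inner triangles, we may prescribe the three outer triangles.

*Proof of Theorem 2.* Let $k=\lfloor n/8\rfloor$ and $d=n-3-4k$. Build a triangulation as follows.

- Inside the outer triangle $abc$, take nested 4-cycles $C_1,\dots,C_k$. Join consecutive cycles as in an antiprism.
- Join three vertices of $C_1$ to $\{a,b\}$, $\{b,c\}$, and $\{c,a\}$, respectively. Join the fourth vertex $z_1$ to $a$.
- Choose a path $z_1\dots z_k$ with $z_i\in C_i$, and write $C_k=z_k\,p\,s\,q$.
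- Inside $C_k$, add a path $z_k w_1\dots w_d\,s$, and join each $w_j$ to $p$ and $q$.

The neighbors of each vertex induce a cycle, so there is no separating triangle. Hence the graph is 4-connected, and $abc$ is its only filled 3-cycle.

Direct the path $z_1\dots z_kw_1\dots w_ds$ forward, and direct the edges $w_jp$ and $w_jq$ away from $w_j$. Direct all other inner edges that are not on the cycles $C_i$ outwards. Directing all the cycles $C_i$ counterclockwise gives a 3-orientation, and so does directing them all clockwise. Let $\Gamma_0$ and $\Gamma_1$ realize these two orientations, with the same outer triangles.

The twist $\delta$ that vanishes on $abc$ is admissible, so a morph exists by Theorem 1. By Lemma 6, it is the only admissible twist. Hence in every morph the labels change by exactly $\delta$.

We compute $\bar\delta$. It is zero on $az_1$, because this contact lies on the same side of $\Delta(a)$, between the same outer contacts, in both representations.

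At an inner vertex, go counterclockwise from an edge $e$ to an edge $e'$. The rounded label increases by twice the number of outgoing edges strictly between them, plus the number of outgoing edges among $e$ and $e'$. At $z_i$, consider the two edges of the path $az_1\dots z_kw_1$. Going from the outer to the inner one, we pass exactly one edge of $C_i$. This edge is outgoing in $\Gamma_0$ and incoming in $\Gamma_1$, and the other edges involved keep their direction.

So $\bar\delta$ drops by 2 at each $z_i$. No edge at any $w_j$ changes direction, and therefore $\bar\delta(pw_j)=-2k$ for all $j$.

Follow $\rho(p,w_j)$ as a real number during a morph. It rounds to at least $\lfloor k/3\rfloor$ different integers congruent to 3 modulo 6. At each of them, $T(p)$ is interior to the bottom of $w_j$. By Lemma 10, one linear morph accounts for at most one index $j$ and one such integer. Hence the length is at least $d\lfloor k/3\rfloor=n^2/48-O(n)$. ∎

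## 8 Implications of Theorem 1

The necessity in Theorem 1 holds for arbitrary continuous morphs. So whenever any morph exists, there is a piecewise linear one, and by Theorem 2 its worst-case length is $\Theta(n^2)$. This contrasts with the $\Theta(n)$ bound for straight-line drawings [1].

If there is no filled 3-cycle, then the twist given by Lemma 6 is trivially admissible.

**Corollary 1.** *If a plane graph has no filled 3-cycle, then any two of its RT-representations admit a morph. In particular, this holds for all triangle-free plane graphs.*

The criterion is also easy to test. A traversal of the medial graph computes a twist, and the 3-cycles of a planar graph can be listed in linear time [8]. The embedding shows which of them are filled, and the three contacts of a filled cycle give its orientation. On each component, one filled 3-cycle leaves at most one choice for the additive constant.

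**Corollary 2.** *Whether two RT-representations of a plane graph admit a morph can be decided in linear time on a real RAM.*

## 9 Open Problems

Three questions remain. (i) Our construction creates very small features. Can the intermediate representations be kept on a grid of bounded size when the inputs are? (ii) Can a shortest piecewise linear morph between two given representations be approximated efficiently? (iii) Does the quadratic lower bound persist if the triangles may have arbitrary shapes during the morph?
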